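# Size-biased deletion and dynamical models for the two-parameter Poisson–Dirichlet distribution and the Pitman–Yor process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pitman–Yor process is a random discrete probability measure whose ranked masses have the two-parameter Poisson–Dirichlet distribution. Feng and Sun recently constructed reversible diffusions for both laws, with explicit generators involving the $\alpha$-diversity. Their proofs rest on fractional moment formulas and on cancellations in sums over set partitions. We give a short proof of their two main theorems. Once a size-biased atom is removed, both Dirichlet forms become mixtures of one-dimensional forms. A single integration by parts on the unit interval then produces both generators, with the diversity as the boundary term. Irreducibility follows from Kolmogorov's zero-one law. The same representation gives closability for every diffusion coefficient index $\gamma\ge0$, including the labelled case $\gamma=0$, which Feng and Sun left open.

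## 1. Introduction

Fix $0<\alpha<1$, $\theta>-\alpha$, and a diffuse probability measure $\nu_0$ on a Polish space $S$. Take mutually independent random variables $U_n\sim{\rm Beta}(1-\alpha,\theta+n\alpha)$ and $\xi_n\sim\nu_0$, $n\ge1$, and put
$$
V_n=U_n\prod_{i<n}(1-U_i),\qquad \Xi_0=\sum_{n\ge1}V_n\delta_{\xi_n}.
$$
Let $\mathcal P_1(S)$ be the space of probability measures on $S$ with the weak topology. The law of $\Xi_0$ is the *Pitman–Yor process* $\Pi_{\alpha,\theta,\nu_0}$, which we abbreviate to $\Pi_\theta$. Write $\Phi(\mu)$ for the masses of the atoms of $\mu$ in decreasing order, padded with zeros. The law of $\Phi(\Xi_0)$ is the *two-parameter Poisson–Dirichlet distribution* ${\rm PD}(\alpha,\theta)$.

For $\alpha=0$, these laws are reversible for the Fleming–Viot process with parent-independent mutation and for the infinitely-many-neutral-alleles diffusion [3]. For $\alpha>0$, an unlabelled diffusion was found by Petrov [15] and studied through Dirichlet forms in [5]. A labelled one was built pathwise by Forman, Rizzolo, Shi and Winkel [7].

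Feng and Sun [6] introduced a new pair of models, one unlabelled and one labelled, both with explicit generators. Their main results are restated below as Theorems 2.1 and 3.1. They verify the integration-by-parts formulas on monomials, separately for the two models. This requires extending the Ewens–Pitman formula to fractional powers, expanding over set partitions and comparing coefficients. They obtain irreducibility from an auxiliary family of forms and a recursion for moments.

In this paper we vary the mass $r$ of one size-biased atom and freeze the rest of the measure, up to scaling. The mass has density proportional to $r^{-\alpha}(1-r)^{\theta+\alpha-1}$, and the diffusion coefficient supplies a factor $r^\alpha$ that cancels the singularity at zero. What remains is the elementary form
$$
\int_0^1(1-r)^{\theta+\alpha+1}f'(r)g'(r)\,dr .
$$
Integrating it by parts gives the generators. A function of zero energy does not depend on $r$, so it is unchanged by deleting the atom, and is therefore a tail function of the sequence $(U_n,\xi_n)$.

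The two facts about ${\rm PD}(\alpha,\theta)$ that we use are classical [14, 16]. For $\alpha=0$, the deletion formula is the Mecke-type identity of Dello Schiavo and Lytvynov [2] and Last [10]; Last and Picker [11] combine it with chaos expansions to study the Fleming–Viot form. Mecke identities have long been used to analyse Dirichlet forms for configuration spaces and gamma measures [9, 17], and the use of one-dimensional slices follows Albeverio and Röckner [1]. The sum-of-squares expression for the diffusion matrix is noted in [6]. We obtain path properties from quasi-continuous functions, following Schmuland [18] and Overbeck, Röckner and Schmuland [13]. Controlling atoms by the sum of their squared masses is an idea of Ethier and Kurtz [4].

Section 2 contains the common argument and treats the unlabelled model. Section 3 treats the labelled model, and Section 4 considers general diffusion coefficient indices. No result of [6] is used.

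Our terminology for Dirichlet forms is that of [8, 12], and "q.e." means outside an exceptional set. We use three general facts. Let $\mathcal E$ be a symmetric Dirichlet form on $L^2(m)$, where $m$ is a probability measure on a Polish space. Suppose that $1\in D(\mathcal E)$ and $\mathcal E(1,1)=0$, and put $\mathcal E_1=\mathcal E+(\cdot,\cdot)_{L^2(m)}$.

**(D1)** If quasi-continuous functions $F_n\in D(\mathcal E)$ converge in $\mathcal E_1$-norm and converge everywhere to $F$, then $F$ is quasi-continuous [12, Proposition III.3.5].

**(D2)** If $\mathcal E$ is local, and is regular or quasi-regular, then it is properly associated with a conservative $m$-symmetric diffusion $X$. If $F$ is quasi-continuous, then $t\mapsto F(X_t)$ is continuous $P_x$-a.s. for q.e. $x$. If in addition $F$ equals a constant $m$-a.e., then $F(X_t)$ equals that constant for all $t\ge0$, $P_x$-a.s. for q.e. $x$. See [8, Chapters 2, 4 and 7] and [12, Chapters IV and V].

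**(D3)** The form is recurrent. If it is regular and irreducible, then for each Borel $f\in L^1(m)$ we have $T^{-1}\int_0^Tf(X_t)\,dt\to\int f\,dm$ as $T\to\infty$, $P_x$-a.s. for q.e. $x$ [8, Theorems 1.6.3 and 4.7.3].

## 2. The unlabelled model

Give
$$
\overline\nabla_\infty=\Big\{x:\ x_1\ge x_2\ge\dots\ge0,\ \sum_ix_i\le1\Big\}
$$
the product topology, in which it is compact. Let $\nabla_\infty$ be the subset on which $\sum_ix_i=1$. Put $H_\beta(x)=\sum_ix_i^\beta$, and let $\mathcal P$ be the algebra generated by $1,H_2,H_3,\dots$. Let $L(x)=\liminf_i ix_i^\alpha$ when this is finite, and $L(x)=0$ otherwise. Set
$$
b=\theta+\alpha+1,\qquad a_{ij}(x)=x_i^{1+\alpha}\delta_{ij}+x_ix_j\big[H_{1+\alpha}(x)-x_i^\alpha-x_j^\alpha\big].
$$
For $u,v\in\mathcal P$, define
$$
\mathcal Gu=\frac12\sum_{i,j}a_{ij}\,\partial_i\partial_ju-\frac12\sum_ix_i\big\{b\,[x_i^\alpha-H_{1+\alpha}]+\alpha L\big\}\partial_iu,
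$$
$$
\mathcal A(u,v)=\frac12\int\sum_{i,j}a_{ij}\,\partial_iu\,\partial_jv\;d{\rm PD}(\alpha,\theta).
$$

**Theorem 2.1** (Feng and Sun).

(i) *For all $u,v\in\mathcal P$, we have $\mathcal A(u,v)=-\int(\mathcal Gu)v\,d{\rm PD}(\alpha,\theta)$.*

(ii) *The form $(\mathcal A,\mathcal P)$ is closable in $L^2({\rm PD}(\alpha,\theta))$, with closure a regular Dirichlet form on $\overline\nabla_\infty$.*

(iii) *The closure is associated with a conservative diffusion $X$ that is reversible with stationary law ${\rm PD}(\alpha,\theta)$. For q.e. $x$,*
$$P_x\{X_t\in\nabla_\infty\text{ for all }t\ge0\}=1.$$

(iv) *The closure is irreducible and recurrent. For each Borel $f\in L^1({\rm PD}(\alpha,\theta))$ and q.e. $x$,*
$$
\lim_{T\to\infty}\frac1T\int_0^Tf(X_t)\,dt=\int f\,d{\rm PD}(\alpha,\theta)\qquad P_x\text{-a.s.}
$$

The exceptional set in (iv) may depend on $f$. Section 2.3 shows that this is unavoidable.

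We first set up the argument on $\mathcal P_1(S)$, so that it also serves for the labelled model.

### 2.1. The size-biased deletion formula

Write $L(\mu)=L(\Phi(\mu))$, and put
$$
\eta_{r,s}=(1-r)\eta+r\delta_s,\qquad \kappa(ds,d\eta)=\nu_0(ds)\,\Pi_{\theta+\alpha}(d\eta),\qquad c=\frac{\Gamma(\theta+1)}{\Gamma(1-\alpha)\Gamma(\theta+\alpha)}.
$$
Let $\Xi_n$ be built from $(U_i,\xi_i)_{i>n}$ in the way that $\Xi_0$ is built from $(U_i,\xi_i)_{i\ge1}$. Then $\Xi_n$ has law $\Pi_{\theta+n\alpha}$, the variables $U_n,\xi_n,\Xi_n$ are independent, and
$$
\Xi_{n-1}=(1-U_n)\Xi_n+U_n\delta_{\xi_n}.\tag{2.1}
$$

**Lemma 2.2.** *For $\gamma\ge0$ and every bounded Borel function $J$ on $\mathcal P_1(S)\times S$,*
$$
\int\sum_s\mu(\{s\})^{1+\gamma}J(\mu,s)\,\Pi_\theta(d\mu)=c\int\!\!\int_0^1J(\eta_{r,s},s)\,r^{\gamma-\alpha}(1-r)^{b-2}\,dr\,d\kappa.\tag{2.2}
$$
*Moreover,*
$$
\alpha L\,d\Pi_\theta=c\,d\Pi_{\theta+\alpha}.\tag{2.3}
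$$

**Proof.** The sequence $(V_n)$ is in size-biased order [14], [16, Proposition 2]. In particular, given the ranked masses, $V_1$ is the $i$-th of them with probability equal to that mass. The labels are i.i.d. and independent of the masses, so the conditional law of $\xi_1$ given $\Xi_0$ is $\Xi_0$. Also $\Xi_0(\{\xi_1\})=U_1$ a.s., because $\nu_0$ is diffuse. Hence the left side of (2.2) is $E[U_1^\gamma J(\Xi_0,\xi_1)]$. Since $U_1$ has density $c\,r^{-\alpha}(1-r)^{b-2}$, (2.1) gives (2.2).

By [16, Proposition 14], for every $\theta>-\alpha$,
$$
d{\rm PD}(\alpha,\theta)=C_\theta L^{\theta/\alpha}\,d{\rm PD}(\alpha,0),\qquad C_\theta=\frac{\Gamma(\theta+1)\Gamma(1-\alpha)^{\theta/\alpha}}{\Gamma(\theta/\alpha+1)}.
$$
Since $\alpha C_\theta/C_{\theta+\alpha}=c$, attaching independent labels gives (2.3). $\square$

Iterating (2.3) shows that $L\in L^2(\Pi_\theta)$ and that $\Pi_{\theta+n\alpha}\ll\Pi_{\theta+\alpha}\ll\Pi_\theta$ for $n\ge1$.

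The *slices* of a function $F$ on $\mathcal P_1(S)$ are the functions $F_{s,\eta}(r)=F(\eta_{r,s})$. Let $\mathcal S$ be the algebra of bounded Borel functions whose slices belong to $C^2[0,1]$ and have first and second derivatives bounded uniformly in $(r,s,\eta)$. For $F\in\mathcal S$, put
$$
D_sF(\mu)=F_{s,\mu}'(0),\qquad D_s^2F(\mu)=F_{s,\mu}''(0).
$$
Since $(\eta_{r,s})_{\varepsilon,s}=\eta_{r+\varepsilon(1-r),s}$, we have
$$
D_sF(\eta_{r,s})=(1-r)F'_{s,\eta}(r),\qquad D_s^2F(\eta_{r,s})=(1-r)^2F''_{s,\eta}(r).\tag{2.4}
$$
For $F,G\in\mathcal S$, define
$$
\mathcal Q(F,G)=\frac12\int\sum_s\mu(\{s\})^{1+\alpha}D_sF(\mu)\,D_sG(\mu)\,\Pi_\theta(d\mu),
$$
$$
\mathcal NF(\mu)=\frac12\sum_s\mu(\{s\})^{1+\alpha}\big(D_s^2F-bD_sF\big)(\mu)+\frac\alpha2L(\mu)\int_SD_sF(\mu)\,\nu_0(ds).\tag{2.5}
$$

**Proposition 2.3.** *For $F,G\in\mathcal S$, we have $\mathcal NF\in L^2(\Pi_\theta)$ and*
$$\mathcal Q(F,G)=-\int(\mathcal NF)G\,d\Pi_\theta.$$

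**Proof.** The first claim holds because $|\mathcal NF|$ is bounded by a multiple of $1+L$. Write $f=F_{s,\eta}$ and $g=G_{s,\eta}$. By (2.4) and (2.2) with $\gamma=\alpha$,
$$
2\mathcal Q(F,G)=c\int\!\!\int_0^1(1-r)^bf'(r)g'(r)\,dr\,d\kappa.\tag{2.6}
$$
Since $b>1$, integration by parts shows that the inner integral equals
$$
-f'(0)g(0)-\int_0^1\big[(1-r)^2f''-b(1-r)f'\big]\,g\,(1-r)^{b-2}\,dr.
$$
We integrate these two terms against $c\,d\kappa$. The first is $-D_sF(\eta)G(\eta)$, so by (2.3) it contributes
$$
-\int\alpha L(\mu)\,G(\mu)\int_SD_sF(\mu)\,\nu_0(ds)\,\Pi_\theta(d\mu).
$$
The bracket in the second is $(D_s^2F-bD_sF)(\eta_{r,s})$. By (2.2), read from right to left, this term contributes
$$
-\int G(\mu)\sum_s\mu(\{s\})^{1+\alpha}\big(D_s^2F-bD_sF\big)(\mu)\,\Pi_\theta(d\mu).
$$
The sum is $-2\int(\mathcal NF)G\,d\Pi_\theta$. $\square$

Thus $\mathcal Q$ is the form of a non-negative symmetric operator, and so it is closable in $L^2(\Pi_\theta)$. Denote its closure by $(\mathcal Q,D(\mathcal Q))$.

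**Proposition 2.4.**

(a) *If $\mathcal C\subset\mathcal S$ is an algebra containing the constants, then the closure of $(\mathcal Q,\mathcal C)$ is Markovian.*

(b) *If $F,G\in D(\mathcal Q)$ and $FG=0$ a.e., then $\mathcal Q(F,G)=0$.*

(c) *If $F\in D(\mathcal Q)$ and $\mathcal Q(F,F)=0$, then $F$ is a.e. constant.*

**Proof.** (a) Let $\psi$ be smooth with $|\psi'|\le1$, and let $F\in\mathcal C$. We have $D_s\psi(F)=\psi'(F)D_sF$. Approximate $\psi$ by polynomials in the $C^1$ norm on an interval containing the range of $F$. This shows that $\psi(F)$ lies in the closure of $\mathcal C$, and that $\mathcal Q(\psi(F),\psi(F))\le\mathcal Q(F,F)$. Both statements extend to every $F$ in the closure, because a closed form is lower semicontinuous on $L^2$.

For (b) and (c), we extend (2.6) to $D(\mathcal Q)$. Let $W$ be the space of locally absolutely continuous functions $f$ on $[0,1)$ such that
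$$
\|f\|_W^2=c\int_0^1\Big[r^{-\alpha}(1-r)^{b-2}f^2+\tfrac12(1-r)^b(f')^2\Big]dr<\infty.
$$
Both weights are bounded away from zero on $(0,1-\varepsilon]$ for every $\varepsilon>0$. Hence $W$ is complete, and convergence in $W$ implies locally uniform convergence on $[0,1)$. By (2.6) and (2.2) with $\gamma=0$,
$$
\mathcal Q_1(F,F)=\int\|F_{s,\eta}\|_W^2\,d\kappa,\qquad F\in\mathcal S.
$$
Given $F\in D(\mathcal Q)$, choose $F_n\in\mathcal S$ whose $\mathcal Q_1$-distances to $F$ are summable. Then $F_n\to F$ $\Pi_\theta$-a.e., and for $\kappa$-a.e. $(s,\eta)$ the slices of $F_n$ converge in $W$ to some $f$. By (2.2) and (2.3), for $\kappa$-a.e. $(s,\eta)$,
$$
f(r)=F(\eta_{r,s})\ \text{ for a.e. }r,\qquad f(0)=F(\eta).\tag{2.7}
$$
The convergence also holds in $L^2(\kappa;W)$, so (2.6) remains valid on $D(\mathcal Q)$ with these limiting slices.

(b) For $\kappa$-a.e. $(s,\eta)$, the slices satisfy $fg=0$. An absolutely continuous function has zero derivative a.e. on its zero set. Hence $f'g'=0$ a.e., and (2.6) gives the claim.

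(c) By (2.6), almost every slice is constant. Thus (2.7) gives
$$
F(\eta_{r,s})=F(\eta)\qquad dr\,d\kappa\text{-a.e.}
$$
The law of $(U_n,\xi_n,\Xi_n)$ is absolutely continuous with respect to $dr\,d\kappa$ for every $n\ge1$. So (2.1) yields $F(\Xi_{n-1})=F(\Xi_n)$ a.s. Therefore $F(\Xi_0)$ agrees a.s. with $\limsup_nF(\Xi_n)$, a tail function of the independent pairs $(U_i,\xi_i)$. It is constant by Kolmogorov's zero-one law. $\square$

### 2.2. Proof of Theorem 2.1

(i) Let $u\in\mathcal P$, $F=u\circ\Phi$ and $x=\Phi(\mu)$. We regard $u$ as a symmetric polynomial on $\ell^1$. If $s$ is the $k$-th atom of $\mu$, then the masses of $\mu_{r,s}$ are, up to order, $x+r(e_k-x)$, where $e_k$ is the $k$-th unit vector. Hence
$$
D_sF=\sum_i(\delta_{ki}-x_i)\partial_iu,\qquad D_s^2F=\sum_{i,j}(\delta_{ki}-x_i)(\delta_{kj}-x_j)\partial_i\partial_ju.
$$
If $s$ is not an atom, the same formulas apply with an additional coordinate $x_0=0$. The derivative $\partial_0u$ vanishes there, since the generators $H_2,H_3,\dots$ have exponents at least two. Thus $D_sF=-\sum_ix_i\partial_iu$ for $\nu_0$-a.e. $s$. The partial derivatives of $u$ of order at most two are uniformly bounded on the unit ball of $\ell^1$. So all these series converge absolutely, and $F\in\mathcal S$.

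Expanding the products gives
$$
\sum_kx_k^{1+\alpha}(\delta_{ki}-x_i)(\delta_{kj}-x_j)=a_{ij},\qquad \sum_kx_k^{1+\alpha}(\delta_{ki}-x_i)=x_i(x_i^\alpha-H_{1+\alpha}).
$$
Consequently
$$
\mathcal Q(u\circ\Phi,v\circ\Phi)=\mathcal A(u,v),\qquad \mathcal N(u\circ\Phi)=(\mathcal Gu)\circ\Phi,
$$
and (i) follows from Proposition 2.3.

(ii) The isometry $u\mapsto u\circ\Phi$ identifies $\mathcal A$ with the restriction of $\mathcal Q$ to a subalgebra of $\mathcal S$. So $\mathcal A$ is closable, and its closure is Markovian and local by Proposition 2.4.

The functions $H_k$, $k\ge2$, are continuous because $x_i\le1/i$. They separate points because they are the moments of the measure $\sum_ix_i^2\delta_{x_i}$. By the Stone–Weierstrass theorem, $\mathcal P$ is uniformly dense in $C(\overline\nabla_\infty)$.

Finally, ${\rm PD}(\alpha,\theta)$ has full support. Indeed, finitely supported points $y\in\nabla_\infty$ are dense in $\overline\nabla_\infty$: keep finitely many coordinates of a given point and split the remaining mass into small equal pieces. Such a point $y$ lies in the support because each $(V_1,\dots,V_n)$ has a positive density on $\{v_i>0,\ \sum_iv_i<1\}$. Hence the closure is a regular Dirichlet form.

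(iii) Since $\mathcal A(1,1)=0$, the diffusion is given by (D2). Put
$$
u_n(x)=\sum_ip_n(x_i),\qquad p_n(r)=r-r(1-r)^n.\tag{2.8}
$$
The polynomial $p_n$ is divisible by $r^2$, so $u_n$ is a linear combination of $H_2,\dots,H_{n+1}$. Also $u_n(x)\uparrow\sum_ix_i$ everywhere on $\overline\nabla_\infty$. The derivative
$$
p_n'(r)=1-(1-r)^n+nr(1-r)^{n-1}
$$
lies in $[0,2]$ and tends to $1$ for $0<r\le1$. By dominated convergence,
$$
\mathcal A(u_n,u_n)=\frac12\int_{\nabla_\infty}\sum_kx_k^{1+\alpha}\Big(p_n'(x_k)-\sum_ix_ip_n'(x_i)\Big)^2d{\rm PD}(\alpha,\theta)\longrightarrow0.
$$
Thus $u_n\to1$ in $\mathcal A_1$-norm. By (D1), the function $\sum_ix_i$ is quasi-continuous. It equals $1$ a.e., so (D2) completes the proof of (iii).

(iv) Let $(T_t)$ be the semigroup of $\mathcal A$. If $B$ is an invariant set, then $T_t1_B=1_BT_t1=1_B$. Hence $1_B\in D(\mathcal A)$ and $\mathcal A(1_B,1_B)=0$. By Proposition 2.4(c), $B$ has measure $0$ or $1$. The form is therefore irreducible, and (D3) gives the remaining assertions. $\square$

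### 2.3. A remark on the exceptional set

This subsection is not needed for the proofs. In [6], the exceptional set of Theorem 2.1(iv) is written before the quantifier on $f$. It has to be understood as depending on $f$, as it does in the ergodic theorem cited there. One set does serve for all continuous $f$, by separability, but no set serves for all integrable $f$.

To see this, let $m={\rm PD}(\alpha,\theta)$ and $h=(H_2,H_3,H_4)$. Given $(U_n)_{n\ge4}$, the vector $h$ is a polynomial map of $(V_1,V_2,V_3)$. On the plane $V_1+V_2+V_3=1$ its Jacobian is $24V_1V_2V_3\prod_{i<j}(V_j-V_i)$. The Jacobian is thus a non-zero polynomial, so $h$ has a density under $m$. Since $|z|^{-5/2}$ is locally integrable on $\mathbb R^3$, Fubini's theorem shows that the $[0,\infty]$-valued function
$$f_x(y)=|h(y)-h(x)|^{-5/2}$$
belongs to $L^1(m)$ for $m$-a.e. $x$.

Put $\Delta_t=|h(X_t)-h(X_0)|$. Under $P_m$ we have $E\Delta_t^2\le2t\sum_{k=2}^4\mathcal A(H_k,H_k)$, so $\int_0^1t^{-9/5}\Delta_t^2\,dt<\infty$ a.s. If $\int_0^1\Delta_t^{-5/2}dt$ were also finite, Hölder's inequality would make
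$$
t^{-1}=\big(t^{-9/5}\Delta_t^2\big)^{5/9}\big(\Delta_t^{-5/2}\big)^{4/9}
$$
integrable on $(0,1)$. Hence $\int_0^1f_x(X_t)\,dt=\infty$ $P_x$-a.s. for $m$-a.e. $x$. Exceptional sets are $m$-null, so the claim follows.

## 3. The labelled model

Write $\langle\phi,\mu\rangle=\int\phi\,d\mu$. Let $\mathcal F$ be the algebra of functions
$$
F(\mu)=f(\langle\phi_1,\mu\rangle,\dots,\langle\phi_n,\mu\rangle),
$$
where $n\ge1$, $f\in C^\infty(\mathbb R^n)$, and the $\phi_i$ are bounded Borel functions on $S$. Put $\nabla F(\mu)=\sum_i(\partial_if)\phi_i$, with derivatives of $f$ evaluated at $(\langle\phi_j,\mu\rangle)_j$.

For purely atomic $\mu$, set $\mu^{1+\alpha}=\sum_s\mu(\{s\})^{1+\alpha}\delta_s$, let $H_{1+\alpha}(\mu)$ be its total mass, and define
$$
[\phi,\psi]_\mu=\int_S\big(\phi-\langle\phi,\mu\rangle\big)\big(\psi-\langle\psi,\mu\rangle\big)\,d\mu^{1+\alpha}.
$$
This is the bracket of [6], whose additional term for the non-atomic part of $\mu$ vanishes $\Pi_\theta$-a.e. For $F,G\in\mathcal F$, define
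$$
\mathcal E(F,G)=\frac12\int[\nabla F(\mu),\nabla G(\mu)]_\mu\,\Pi_\theta(d\mu),
$$
$$
\begin{aligned}
\mathcal LF(\mu)={}&\frac12\sum_{i,j}\partial_i\partial_jf\,[\phi_i,\phi_j]_\mu\\
&-\frac12\sum_i\partial_if\,\Big\{b\big[\langle\phi_i,\mu^{1+\alpha}\rangle-H_{1+\alpha}(\mu)\langle\phi_i,\mu\rangle\big]+\alpha L(\mu)\langle\phi_i,\mu-\nu_0\rangle\Big\}.
\end{aligned}
$$

**Theorem 3.1** (Feng and Sun).

(i) *For all $F,G\in\mathcal F$, we have $\mathcal E(F,G)=-\int(\mathcal LF)G\,d\Pi_\theta$.*

(ii) *The form $(\mathcal E,\mathcal F)$ is closable in $L^2(\Pi_\theta)$, with closure a quasi-regular Dirichlet form.*

(iii) *The closure is properly associated with a conservative diffusion $X$ on $\mathcal P_1(S)$ that is reversible with stationary law $\Pi_\theta$.*

(iv) *If $A\subset S$ is Borel and $\nu_0(A)=0$, then for q.e. $\mu$,*
$$P_\mu\{X_t(A)=0\text{ for all }t\ge0\}=1.$$
*Also, for q.e. $\mu$, it holds $P_\mu$-a.s. that $X_t$ is purely atomic for all $t\ge0$ and that $t\mapsto X_t$ is continuous in total variation.*

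**Proof.** (i) The chain rule shows that $\mathcal F\subset\mathcal S$. Writing $\bar\phi_i=\phi_i(s)-\langle\phi_i,\mu\rangle$, we have
$$
D_sF=\sum_i(\partial_if)\,\bar\phi_i,\qquad D_s^2F=\sum_{i,j}(\partial_i\partial_jf)\,\bar\phi_i\bar\phi_j.
$$
So $\mathcal E=\mathcal Q$ and $\mathcal L=\mathcal N$ on $\mathcal F$, and Proposition 2.3 applies.

(ii) The algebra $\mathcal F$ contains the constants and generates the Borel $\sigma$-field, so it is dense in $L^2(\Pi_\theta)$. By Proposition 2.4, the closure of $\mathcal E$ is a local Dirichlet form. Quasi-regularity requires a dense set of quasi-continuous functions, a countable separating family of them, and a nest of compact sets [12, Definition IV.3.1].

The mean measure of $\Pi_\theta$ is $\nu_0$, and $[\phi,\phi]_\mu\le\langle\phi^2,\mu\rangle$. Therefore
$$
\mathcal E_1\big(\langle\phi,\cdot\rangle,\langle\phi,\cdot\rangle\big)\le2\langle\phi^2,\nu_0\rangle.\tag{3.1}
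$$
Consider the bounded Borel functions $\phi$ for which $\langle\phi,\cdot\rangle$ is quasi-continuous. This class contains the bounded continuous functions. By (3.1) and (D1), it is closed under bounded pointwise limits, so it contains every bounded Borel function. Hence every $F\in\mathcal F$ is quasi-continuous. Countably many of the maps $\langle\phi,\cdot\rangle$ separate the points of $\mathcal P_1(S)$.

Choose compact sets $K_n\subset S$ with $\nu_0(S\setminus K_n)\le8^{-n}$. The set $O_n=\{\mu:\mu(S\setminus K_n)>2^{-n}\}$ is open, and $2^n\mu(S\setminus K_n)\ge1$ on it. By (3.1), ${\rm Cap}(O_n)\le2^{1-n}$. The complements of $\bigcup_{n\ge N}O_n$ are compact by Prokhorov's theorem, and the capacities of these unions tend to zero. The complements therefore form a nest [12, Theorem III.2.11].

(iii) This follows from (D2), since $\mathcal E(1,1)=0$.

(iv) The function $\mu\mapsto\mu(A)$ is quasi-continuous and vanishes a.e., so the first assertion follows from (D2).

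Let $\mathcal B_n$ be the partition of $S$ generated by the first $n$ sets of a countable base, and let $B_n(s)$ be its cell containing $s$. Then $B_n(s)\downarrow\{s\}$. For $k\ge2$ and every $\mu$,
$$
H_{k,n}(\mu):=\sum_{B\in\mathcal B_n}\mu(B)^k=\int\mu(B_n(s))^{k-1}\mu(ds)\ \downarrow\ H_k(\Phi(\mu)).
$$
Moreover, with bounded convergence,
$$
D_sH_{k,n}(\mu)=k\mu(B_n(s))^{k-1}-kH_{k,n}(\mu)\longrightarrow D_s(H_k\circ\Phi)(\mu).
$$
Thus $H_{k,n}\to H_k\circ\Phi$ in $\mathcal Q_1$-norm. It follows that $H_k\circ\Phi$ belongs to $D(\mathcal E)$ and is quasi-continuous, by (D1). The same is then true of $u_n\circ\Phi$, with $u_n$ as in (2.8). These functions converge to $1$ in $\mathcal Q_1$-norm, and converge everywhere to the total mass of the atoms. By (D1) and (D2), the path is purely atomic at all times, a.s. for q.e. starting point.

By (D2), we may also assume that $H_2(\Phi(X_t))$ and the countably many functions $X_t(B)$, $B\in\bigcup_n\mathcal B_n$, are continuous in $t$. Fix such a path. The function
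$$
R_n(t)=H_{2,n}(X_t)-H_2(\Phi(X_t))
$$
is the probability that two independent samples from $X_t$ are distinct and lie in the same cell of $\mathcal B_n$. By Dini's theorem, $R_n\downarrow0$ locally uniformly.

Fix $t_0\ge0$, an atom $s$ of $X_{t_0}$ of mass $p$, and $0<\varepsilon<p/3$. Choose $n$, and then an interval $I$ that is a neighbourhood of $t_0$ in $[0,\infty)$, such that
$$
R_n(t)<\varepsilon^2,\qquad X_t(B_n(s))>p-\varepsilon,\qquad t\in I.
$$
Let $k\ge n$. The continuous function $X_t(B_k(s))$ is at least $p$ at $t_0$. It cannot take the value $p-2\varepsilon$ on $I$. Otherwise, at that time both $B_k(s)$ and $B_n(s)\setminus B_k(s)$ would have mass greater than $\varepsilon$, forcing $R_n(t)>\varepsilon^2$. Hence $X_t(B_k(s))>p-2\varepsilon$ throughout $I$. Letting $k\to\infty$ gives $X_t(\{s\})\ge p-2\varepsilon$ on $I$.

Thus $\liminf_{t\to t_0}X_t(\{s\})\ge X_{t_0}(\{s\})$ for every atom $s$ of $X_{t_0}$. Since $X_{t_0}$ is purely atomic, dominated convergence gives
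$$
\|X_t-X_{t_0}\|_{\rm var}=2\sum_s\big(X_{t_0}(\{s\})-X_t(\{s\})\big)^+\longrightarrow0\qquad\text{as }t\to t_0.\qquad\square
$$

Proposition 2.4(c) shows in addition that the labelled form is irreducible.

## 4. General diffusion coefficient indices

For $\gamma\ge0$, define $\mathcal Q^\gamma$ by replacing $\mu(\{s\})^{1+\alpha}$ with $\mu(\{s\})^{1+\gamma}$ in the definition of $\mathcal Q$. Its restrictions to $\{u\circ\Phi:u\in\mathcal P\}$ and to $\mathcal F$ are the forms of [6, Section 5], where closability is established for $\gamma=\alpha$ and for $\gamma\ge1$. On $\mathcal F$, the case $\gamma=0$ is
$$
\mathcal Q^0(F,G)=\frac12\int{\rm Cov}_\mu\big(\nabla F(\mu),\nabla G(\mu)\big)\,\Pi_\theta(d\mu).
$$
Its closability is stated as an open problem in [6, Section 5.4].

**Proposition 4.1.** *For every $\gamma\ge0$, the form $(\mathcal Q^\gamma,\mathcal S)$ is closable in $L^2(\Pi_\theta)$. Hence so are its restrictions.*

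**Proof.** By (2.2) and (2.4),
$$
\mathcal Q^\gamma(F,F)=\frac c2\int\!\!\int_0^1r^{\gamma-\alpha}(1-r)^bF'_{s,\eta}(r)^2\,dr\,d\kappa.
$$
Let $(F_n)$ be $\mathcal Q^\gamma$-Cauchy, with $F_n\to0$ in $L^2(\Pi_\theta)$. The derivatives of the slices converge in $L^2(r^{\gamma-\alpha}(1-r)^b\,dr\,d\kappa)$ to some limit $g$. By (2.2), the slices themselves converge to zero in $L^2(r^{-\alpha}(1-r)^{b-2}\,dr\,d\kappa)$.

Both weights are positive and continuous on $(0,1)$. So, along a subsequence and for $\kappa$-a.e. $(s,\eta)$, both convergences hold in $L^2_{\rm loc}(0,1)$. Testing against smooth functions of compact support gives $g=0$. Hence $\mathcal Q^\gamma(F_n,F_n)\to0$. $\square$

## References

[1] S. Albeverio and M. Röckner. Classical Dirichlet forms on topological vector spaces: closability and a Cameron–Martin formula. J. Funct. Anal. **88**, 395–436 (1990).

[2] L. Dello Schiavo and E. Lytvynov. A Mecke-type characterization of the Dirichlet–Ferguson measure. arXiv:1706.07602.

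[3] S.N. Ethier and T.G. Kurtz. The infinitely-many-neutral-alleles diffusion model. Adv. Appl. Probab. **13**, 429–452 (1981).

[4] S.N. Ethier and T.G. Kurtz. Convergence to Fleming–Viot processes in the weak atomic topology. Stochastic Process. Appl. **54**, 1–27 (1994).

[5] S. Feng and W. Sun. Some diffusion processes associated with two parameter Poisson–Dirichlet distribution and Dirichlet process. Probab. Theory Relat. Fields **148**, 501–525 (2010).

[6] S. Feng and W. Sun. Dynamical models for the two-parameter Poisson–Dirichlet distribution and the Pitman–Yor process. arXiv:2606.08925 (2026).

[7] N. Forman, D. Rizzolo, Q. Shi and M. Winkel. A two-parameter family of measure-valued diffusions with Poisson–Dirichlet stationary distributions. Ann. Appl. Probab. **32**, 2211–2253 (2022).

[8] M. Fukushima, Y. Oshima and M. Takeda. Dirichlet Forms and Symmetric Markov Processes, 2nd ed. De Gruyter (2011).

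[9] D. Hagedorn, Y. Kondratiev, E. Lytvynov and A. Vershik. Laplace operators in gamma analysis. arXiv:1411.0162.

[10] G. Last. An integral characterization of the Dirichlet process. arXiv:1803.11465.

[11] G. Last and B. Picker. Stochastic analysis for the Dirichlet–Ferguson process. arXiv:2603.07104 (2026).

[12] Z.M. Ma and M. Röckner. Introduction to the Theory of (Non-Symmetric) Dirichlet Forms. Springer (1992).

[13] L. Overbeck, M. Röckner and B. Schmuland. An analytic approach to Fleming–Viot processes with interactive selection. Ann. Probab. **23**, 1–36 (1995).

[14] M. Perman, J. Pitman and M. Yor. Size-biased sampling of Poisson point processes and excursions. Probab. Theory Relat. Fields **92**, 21–39 (1992).

[15] L.A. Petrov. Two-parameter family of infinite-dimensional diffusions on the Kingman simplex. Funct. Anal. Appl. **43**, 279–296 (2009).

[16] J. Pitman and M. Yor. The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. Ann. Probab. **25**, 855–900 (1997).

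[17] M. Röckner. Stochastic analysis on configuration spaces: basic ideas and recent results. arXiv:math/9803162.

[18] B. Schmuland. A result on the infinitely many neutral alleles diffusion model. J. Appl. Probab. **28**, 253–267 (1991).
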